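\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\fd}{\mathcal{F}_d}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{High Traces of Frobenius in the Artin-Schreier Family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Entin estimated the average trace of the $r$-th power of Frobenius for the curves $y^p-y=f(x)$ over $\F_q$, $\deg f=d$, when $r<(2-2/p)d$. We pass this range over every finite field of characteristic 2, including $\F_2$. We also prove an explicit bound in all characteristics. It gives square-root cancellation in the family, up to a factor $q^{\epsilon r}$, once $p$ is large in terms of $\epsilon$.
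\end{abstract}

\section{Introduction and statement of main results}

Let $q$ be a power of a prime $p$ and let $d\ge2$ be prime to $p$. Write $\fd$ for the set of $f=\sum_l a_lx^l\in\F_q[x]$ of degree $d$ with $a_l=0$ whenever $p\mid l$. Let $\psi$ be the trace $\F_q\to\F_p$ followed by a nontrivial additive character. For monic $P\in\F_q[x]$ put $\chi_f(P)=\psi(\sum_{P(\alpha)=0}f(\alpha))$, counting roots with multiplicity. The Artin-Schreier L-function of $f$ is
$$L_f(z)=\sum_{P\text{ monic}}\chi_f(P)z^{\deg P}=\prod_{j=1}^{d-1}(1-q^{1/2}e^{i\theta_j}z),\qquad\theta_j\in\mathbb R.$$
Angle brackets denote the average over $f\in\fd$, and $M_d^r=\av{\sum_je^{ir\theta_j}}$. Entin \cite[Theorem 1]{E} proved that
\begin{equation}\label{entin}
M_d^r=-\mathbf 1_{p\mid r}\,q^{r/p-r/2}+O\left(rq^{r/2-(1-1/p)d}+q^{-r/2}\right).
\end{equation}
The error comes from a trivial bound for a count of prime polynomials, and it ceases to be small at $r=(2-2/p)d$. For $p=2$ this is $r=d$, exactly where the symplectic matrix model predicts that the main term disappears. Our first result confirms this transition with no assumption on the size of the field.

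\begin{thm}\label{t1}
There is an absolute constant $\delta>0$ such that for every even $q$, every odd $d$ and $d<r\le(1+\delta)d$ we have
$$M_d^r=O_q(q^{-\delta d}).$$
\end{thm}

Our second result holds in every characteristic. Put $\bar d=d-\fl{d/p}$. Let $k_2=k_3=5$, $k_5=4$ and $k_p=3$ for $p\ge7$, and define
$$\gamma(d,r)=\max\left(\fl{\bar d/k_p},\ \bar d-\fl{r/p}-1\right).$$

\begin{thm}\label{t2}
For all $q$, $d$ and $r>d$ we have
$$|M_d^r|\le d\left(\frac{24r}{d}\right)^dq^{-\gamma(d,r)/2}.$$
\end{thm}

Entin conjectured that $M_d^r=O_\epsilon(q^{\epsilon r+(1/p-1/2)d})$ for $r\ge d$ and $p>2$ \cite[Conjecture 4.2]{E}. For each $\epsilon$ we obtain this in all but finitely many characteristics, prime fields included.

\begin{thm}\label{t3}
Let $\epsilon>0$. If $p$ and $d$ are sufficiently large in terms of $\epsilon$, then $|M_d^r|\le q^{\epsilon r-d/2}$ for all powers $q$ of $p$ and all $r\ge d$.
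\end{thm}

We turn to the zeroes. For a Schwartz function $V$ and real $\theta$ put
$$\hat V(s)=\frac1{2\pi}\int_{-\infty}^\infty V(t)e^{-ist}dt,\qquad S_f(\theta)=\sum_{j=1}^{d-1}\sum_{n\in\mathbb Z}V(d(\theta_j-\theta+2\pi n)).$$
With $\delta$ as in Theorem \ref{t1}, let $\sigma_q$ be the largest of $q^{(1-1/p)/(2k_p)}/24$, $\sqrt p/25$, and $2-2/p$ (for odd $q$) or $1+\delta$ (for even $q$).

\begin{thm}\label{t4}
Fix $q$, and let $\hat V$ be supported in $(-\sigma_q,\sigma_q)$. As $d\to\infty$,
$$\av{S_f(\theta)}\to\hat V(0)\quad(q\text{ odd}),\qquad
\av{S_f(0)}\to\hat V(0)-\frac12\int_{-1}^1\hat V(s)ds\quad(q\text{ even}).$$
\end{thm}

These are the unitary and symplectic densities. The support exceeds that of \cite{E} for every even $q$ and all but finitely many odd $q$. For the remaining odd $q$ we do not enlarge it. The conjecture that no restriction on the support is needed for fixed $q$ remains open. Our $\delta$ is very small and we have not optimised it.

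Section \ref{related} describes earlier work. Section \ref{back} reduces the theorems to two propositions. The first is proved in section \ref{two} by estimating exponential sums. The second is proved independently, by \'etale cohomology, in sections \ref{van} and \ref{betti}. The theorems are deduced in section \ref{main}.

\section{Related work}\label{related}

\subsection{The Artin-Schreier family}

For fixed $d$ and $q\to\infty$ the zeroes are governed by Katz's monodromy theorems \cite{K}. For fixed $q$, Entin and Pirani \cite{EP} extended the 2-level density to total support $2-2/p$. They point out that this bound, twice the ratio of $\log_q\#\fd$ to the number of zeroes, is the limit of the methods then available.

\subsection{The M\"obius function in characteristic 2}

We start from Berlekamp's discriminant \cite{B}, which Carmon \cite{C} used to study correlations of $\mu$ as $q\to\infty$. Conrad, Conrad and Gross \cite{CCG} found that $\mu$ simplifies under shifts by fourth powers. Using such shifts to count primes is an idea of Sawin and Shusterman \cite{SS1,SS2}, who worked with large odd $q$. Our division into two ranges also follows their work. To treat small $q$ we use Weyl differencing and a moment argument in the manner of Burgess, averaged over the modulus.

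\subsection{Cohomological methods}

Building on Hast and Matei, Sawin \cite{S} estimated sums over short intervals by bounding a singular locus. The second entry of $\gamma(d,r)$ is the analogue of his exponent. It gives nothing for $r\ge(p-1)d$, and his Betti number bound for primes is superexponential in the degree, so it does not apply for fixed $q$.

For hyperelliptic curves over large fields of odd characteristic, Wang \cite{W} obtained arbitrarily large support from the homological stability theorems of \cite{BDPW,MPPR}. For braid groups, Ellenberg and Shusterman deduced a linear vanishing range from the vanishing of $H_0$; see Ma \cite{M} for this result and a generalisation. Section \ref{van} follows a similar principle, but our sheaves are wildly ramified and we argue directly in characteristic $p$.

\section{Background and a first reduction}\label{back}

The letters $M,N,P$ denote monic polynomials, and $\mathsf p_l(P)$ is the $l$-th power sum of the roots of $P$. By Newton's identities, $\mathsf p_1(P)=\dots=\mathsf p_e(P)=0$ if and only if the coefficient of $x^{\deg P-l}$ in $P$ vanishes for every $l\le e$ prime to $p$. We then call $P$ \emph{$e$-flat}. Orthogonality gives
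\begin{equation}\label{orth}
\av{\chi_f(P)}=\begin{cases}1,&P\text{ is $d$-flat},\\-1/(q-1),&P\text{ is $(d-1)$-flat but not $d$-flat},\\0,&\text{otherwise}.\end{cases}
\end{equation}
Define
$$C(n,m)=q^{-(n+m)/2}\sum_{\deg N=n}\ \sum_{\deg M=m}\mu(M)\av{\chi_f(NM)}.$$
For odd $p$ call $(n,m)$ \emph{admissible} if $n<d<n+m$, and put $n^*=n$. For $p=2$ write $d=2g+1$, call $(n,m)$ admissible if $n\le g$ and $n+m\ge d$, and put $n^*=\min(n,2g-n)$. In both cases an admissible pair has $m\ge2$.

\begin{lem}\label{red}
For $r>d$ we have $M_d^r=-\sum_n nC(n^*,r-n)$, summed over $1\le n<d$ with $(n^*,r-n)$ admissible. For $p=2$ and $r=d$ this holds with an error $O(1)$.
\end{lem}

\begin{proof}
Comparing coefficients in $zL_f'/L_f$ gives $M_d^r=-\sum_{n<d}nC(n,r-n)$, which settles odd $p$. For $p=2$ the functional equation gives $C(n,m)=C(n^*,m)$. An inadmissible pair has $n>g$, $m=n^*+1+r-d$ and $n^*+m<d$. By \eqref{orth} only terms in which $NM$ is a square or $x$ times a square contribute. Then $M\mid xN$, so $r=d$ and $M=xN$. Since $\sum_{x\nmid N}\mu(N)z^{\deg N}=(1-qz)/(1-z)$, these terms total
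$$q^{-1/2}\Big(2g-(q-1)\sum_{j=1}^{g-1}(2g-j)q^{-j}\Big)=O(1).\qedhere$$
\end{proof}

\begin{prop}\label{p1}
There is an absolute $\delta>0$ such that $C(n,m)=O_q(q^{-2\delta d})$ for even $q$ and admissible $(n,m)$ with $n+m\le(1+\delta)d$.
\end{prop}

\begin{prop}\label{p2}
For every $q$ and admissible $(n,m)$,
$$|C(n,m)|\le4^d\binom{d-1}n\binom{m+d-2}mq^{-\gamma(d,n+m)/2}.$$
\end{prop}

\section{Characteristic 2}\label{two}

In this section $q$ is even and fixed. Implied constants may depend on $q$, so we may take degrees to be large. We write $|B|=q^{\deg B}$. For $\xi\in\F_q((1/x))$, $\ee(\xi)$ is $\psi$ of the coefficient of $x^{-1}$ in $\xi$. Note that $\psi(a^2)=\psi(a)$ and that every derivative in $\F_q(x)$ is a square. The Hasse derivatives of $P=u^2+xv^2$ are
$$P'=v^2,\qquad P^{[2]}=u'^2+xv'^2,\qquad P^{[3]}=v'^2,$$
and $P$ is squarefree if and only if $(u,v)=1$.

\subsection{A residue formula}

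\begin{lem}\label{mob}
Put $c_P=x^3P^{[2]}\big((P^{[2]})^2+P'P^{[3]}\big)$. For squarefree $P$ of degree $s\ge1$,
$$\mu(P)=\pm\psi\Big(\sum_{P(\alpha)=0}\operatorname{res}_\alpha\frac{c_P\,dx}{P'^2P}\Big),$$
where the sign depends only on $s$ and $q$.
\end{lem}

\begin{proof}
Let $\alpha_i$ be the roots and $w_{ij}=\alpha_i/(\alpha_i+\alpha_j)$. Berlekamp's theorem \cite{B} states that $\mu(P)=(-1)^s\psi(\sum_{i<j}w_{ij}w_{ji})$. As $w_{ij}+w_{ji}=1$, we have $w_{ij}w_{ji}=1+w_{ij}^3+w_{ji}^3$. The argument of $\psi$ is therefore $\binom s2+\sum_i\alpha_i^3\sum_{j\ne i}(\alpha_i+\alpha_j)^{-3}$.

For fixed $i$ the elementary symmetric functions of the $(\alpha_i+\alpha_j)^{-1}$ are $e_l=P^{[l+1]}(\alpha_i)/P'(\alpha_i)$, and the sum of cubes is $e_1^3+e_1e_2+e_3$. The first two terms give the residues. The third gives $\sum_i\alpha_i^3P^{[4]}(\alpha_i)/P'(\alpha_i)=\binom s4$.
\end{proof}

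\subsection{Polynomials with a given derivative}

\begin{lem}\label{prog}
For every $\vartheta\in(0,1)$ there is $\eta=\eta(\vartheta)>0$ with the following property. Let $B\ne0$, $B^2\mid N$, let $A_0$ be monic of degree $a$, and suppose $L=a-\deg N\ge\vartheta a$. Then
$$\sum_{\deg E<L}\mu\big((A_0+NE)^2+xB^2\big)\ll_\vartheta q^{L-\eta a}.$$
\end{lem}

\begin{proof}
Put $A=A_0+NE$ and $P=A^2+xB^2$. Both $A$ and $A'$ are constant modulo $B^2$, so $P$ and $c_P$ are constant modulo $P'^2=B^4$. We may assume $(A_0,B)=1$. Lemma \ref{mob} and the residue theorem give $\mu(P)=\pm\ee(c_P/(B^4P))$, with a sign independent of $E$.

Let $\tau=A/N$, and split the sum into orbits under $\tau\mapsto\tau+b^2$, $\deg b<L/2$. The orbits are distinguished by $\tau'$, and those with $\deg\tau'<2L/3$ form a proportion $O(q^{-L/6})$. Fix one of the others. On it $w=P/N^2$ has the form $w_0+b^4$ and degree $2L$, while
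$$P^{[2]}=N'^2w+c_0,\qquad c_0=N^2\tau'^2+xB'^2+xN'^2B^2/N^2,$$
with $c_0$ independent of $b$. Hence $c_P/(B^4P)$ is $c/w$ plus a polynomial of degree at most 2 in $w$, where $c=x^3c_0(c_0^2+B^2B'^2)/(B^4N^2)$. We have
$$\deg c=3+4\deg N-4\deg B+6\deg\tau'.$$
As $\tau'$ is a square, $\deg c\equiv3\pmod4$. Also $4L\le\deg c\le6a$.

Fix $K=2^k\ge4/\vartheta$ and put
$$J=KL-(\deg c+1)/4,\qquad \ell=\fl{J/(2K-2)}.$$
Then $KL/2\le J<(K-1)L$, so $L/4-1\le\ell<L/2$. Apply Weyl differencing $k$ times in $b$, with shifts $h_1,\dots,h_k$ of degree less than $\ell$. This bounds the $K$-th power of the mean of $\mu(P)$ on the orbit by the mean, over $b$ and the $h_i$, of the product of its values at the $K$ points $b+\sum_i\epsilon_ih_i$, $\epsilon_i\in\F_2$.

Outside a proportion $O_K(q^{-\ell/(4K)})$ of the tuples $(h_i)$, every nontrivial $\F_2$-combination has degree at least $(1-1/(4K))\ell$. It suffices to show that for such a tuple the mean over $b$ is zero. Let $\Lambda$ be the $\F_2$-span of the $h_i^4$. The polynomial $Q(Y)=\prod_{y\in\Lambda}(Y+y)$ is additive, with derivative $D=\prod_{y\in\Lambda\setminus0}y$. A polynomial of degree at most 2 is additive up to a constant, so it sums to zero over $w+\Lambda$. Our product is therefore
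$$\ee\Big(\sum_{y\in\Lambda}\frac c{w+y}\Big)=\ee\Big(\frac{cD}{Q(w)}\Big).$$

Put $j=J-\frac12\deg D$. This is an integer with $0\le j\le2K+\ell/2$, so $4j<\deg y$ for all nonzero $y\in\Lambda$. Replace $b$ by $b+\xi x^j$, $\xi\in\F_q$. With $Y=\xi^4x^{4j}$, the phase changes by
$$\frac{cD\,Q(Y)}{Q(w)Q(w+Y)}.$$
For $\xi\ne0$, $Q(Y)$ has the same leading term as $DY$, and the denominator has leading term $x^{4KL}$. The change thus has degree $\deg c+2\deg D+4j-4KL=-1$, and its leading coefficient is a fixed nonzero multiple of $\xi^4$. Averaging over $\xi$ gives zero.
\end{proof}

\subsection{A twisted M\"obius sum}

Let $\ell=\fl{m/5}$ and $H=q^\ell$. For monic squarefree $v$, let $\psi_v$ be the trace from $\F_q[x]/v$ to $\F_q$ followed by $\psi$, and put
$$S(v,\lambda,\rho)=\sum_{\deg b<\ell,\ (\rho+b,v)=1}\psi_v\Big(\frac\lambda{\rho+b}\Big).$$

\begin{lem}\label{six}
Summing over monic squarefree $v$ of degree at most $m/2$, units $\lambda$ modulo $v$, and all $\rho$ modulo $v$, we have
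$$\sum_{v,\lambda,\rho}S(v,\lambda,\rho)^6\ll H^6q^{0.9m+o(m)}.$$
\end{lem}

\begin{proof}
For $\mathbf b=(b_1,\dots,b_6)$ put $F(\rho)=\prod_i(\rho+b_i)$. Its derivative in $\rho$ is $F_\rho=e_1\rho^4+e_3\rho^2+e_5$, where $e_l$ are the elementary symmetric functions of $\mathbf b$. Expanding the power gives $\sum_{\mathbf b}Z(\mathbf b)$, where $Z(\mathbf b)=\sum_v\prod_{\pi\mid v}t_\pi$ and, for a prime $\pi$,
$$t_\pi=\sum_{F(\rho)\not\equiv0}\ \sum_{\lambda\not\equiv0}\psi_\pi(\lambda F_\rho/F)=|\pi|(\nu_\pi-1)+O(1).$$
Here $\nu_\pi$ counts the roots of $F_\rho$ modulo $\pi$ which are not roots of $F$. Always $|t_\pi|\le|\pi|^2$, and $t_\pi=O(|\pi|)$ unless $\pi$ divides $e_1,e_3,e_5$.

If $F_\rho=0$, the $b_i$ are equal in pairs. Such tuples contribute $O(H^3q^{3m/2})$. For all other tuples $Z(\mathbf b)\ll q^{m+o(m)}$, as we see by separating the factor $(v,e_1,e_3,e_5)$ of $v$ and using the divisor bound.

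Put $\Delta=e_1e_3\prod_{i<j}(b_i+b_j)$ and $\xi=e_1e_5/e_3^2$. If $\pi\nmid\Delta$, the substitution $\rho^2=e_3y/e_1$ shows that $\nu_\pi-1=\psi_\pi(\xi)$. Call $\mathbf b$ \emph{generic} if $\Delta\ne0$ and $y^2+y=\xi$ has no solution in $\overline\F_q(x)$. Then $\pi\mapsto\psi_\pi(\xi)$ is the character of a geometric quadratic extension of genus $O(m)$. Compare $\prod_\pi(1+t_\pi z^{\deg\pi})$ with its L-function evaluated at $qz$. The product is holomorphic for $|z|<q^{-3/2}$. On $|z|=q^{-3/2-\epsilon}$ the L-function is $q^{o(m)}$, by the Lindel\"of bound which follows from Weil's theorem. The primes dividing $\Delta$ contribute at most $|e_1|^{1/2}q^{o(m)}$. Cauchy's formula gives $Z(\mathbf b)\ll H^{1/2}q^{3m/4+o(m)}$ for generic $\mathbf b$.

It now suffices to show that $O(\ell H^{11/2})$ tuples are not generic. We use the square sieve of Heath-Brown \cite{HB}. There are $O(H^5)$ tuples with $\Delta=0$. Let $\Pi$ be the set of primes whose degree is the largest even integer at most $\ell/2$. Put $\epsilon_\pi=\psi_\pi(\xi)$ if $\pi\nmid\Delta$, and $\epsilon_\pi=0$ otherwise. Using the variables $1/(\rho+b_i)$, we see that $\nu_\pi$ has mean $1+O(1/|\pi|)$ over $\mathbf b$ modulo $\pi$. Tuples with $\pi\mid\Delta$ contribute $O(1/|\pi|)$ to this mean, since $\nu_\pi\le2$ except for $O(|\pi|^3)$ of them. So $\epsilon_\pi$ has mean $O(1/|\pi|)$.

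The $\epsilon_\pi$, $\pi\in\Pi$, are pairwise independent. Hence $(\sum_\Pi\epsilon_\pi)^2$ has mean $O(\#\Pi)$. For a nongeneric tuple with $\Delta\ne0$ the equation $y^2+y=\xi$ is solvable in $\F_{q^2}(x)$, so $\sum_\Pi\epsilon_\pi=\#\Pi-O(1)$. The proportion of such tuples is thus $O(1/\#\Pi)=O(\ell H^{-1/2})$.
\end{proof}

\begin{lem}\label{twist}
There is an absolute $\eta_0\in(0,\frac1{10})$ such that, uniformly for $k\in x^{-1}\F_q[x]$ with $\deg k\le m$,
$$\sum_{\deg M=m,\ x\nmid M}\mu(M)\,\psi\Big(\sum_{M(\alpha)=0}\frac{k(\alpha)}{M'(\alpha)^2}\Big)\ll q^{(1-\eta_0)m},$$
where only squarefree $M$ are included.
\end{lem}

\begin{proof}
Write $M=u^2+xv^2$ and $c=c_M+kM'$. Up to a fixed sign, the summand is $\psi$ of the sum of the residues of $c\,dx/(v^4M)$ at $\infty$ and at the zeroes of $xv$.

Let $\beta\ne0$ be a simple zero of $v$, and put $z=x-\beta$ and $M_i=M^{[i]}(\beta)$. Modulo $z^4$ we have
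$$M=M_0+M_2z^2+M_3z^3,\quad c=x^3M_2^2(M_2+M_3z)+kM_3z^2,\quad v^4/z^4=M_3^2.$$
So the residue at $\beta$ is
\begin{equation}\label{res}
\frac{M_2^3+k'(\beta)M_3}{M_3^2M_0}+\omega+\omega^2,\qquad\omega=\frac{\beta M_2^2}{M_3M_0}.
\end{equation}
After summing over conjugates, $\omega+\omega^2$ does not affect $\psi$.

Let $v_1$ be the product of the primes $\pi\ne x$ which divide $v$ exactly once and do not divide $(M^{[2]})^3+k'M^{[3]}$. Put $v_0=v/v_1$. Call $M$ \emph{good} if $\deg v_1\ge0.49m$. If $M$ is not good, one of the following holds:
\begin{itemize}
\item $\deg v<0.497m$;
\item $v$ is divisible by the square of a polynomial of degree at least $0.001m$;
\item $(u'^2+xv'^2)^3\equiv k'v'^2\pmod D$ for a squarefree $D\mid v$, prime to $x$, of degree at least $0.003m$.
\end{itemize}
In the last case, for each $v\ne0$ there are $q^{o(m)}$ choices of $D$ and of the class of $\sqrt{u'}$ modulo $D$, while $\sqrt{u'}$ has $m/4+O(1)$ free low-order coefficients. So the number of $M$ which are not good is $O(q^{0.999m})$.

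For good $M$ consider the shifts $M+(xv_0b)^4$, $\deg b<\ell$. The increment has degree at most $0.84m$. The shifts preserve $v$, $M^{[2]}$, $c$, $v_1$ and $M$ modulo $(xv_0)^4$. Hence they preserve coprimality to $xv_0$ and the residues at the zeroes of $xv_0$. They also preserve the residue at $\infty$, because $c/(v^4M)$ changes by a function of degree at most $(3-1.96+0.84-2)m<-1$.

By \eqref{res}, the sum over the shifts has absolute value at most $|S(v_1,\lambda,\rho)|$, where, modulo $v_1$,
$$(xv_0\rho)^4=M,\qquad(xv_0\lambda)^4=\big((M^{[2]})^3+k'M^{[3]}\big)/(M^{[3]})^2.$$
Here $\lambda$ is a unit. A pair $(v_1,\rho)$ arises from $O(q^{0.02m})$ good $M$: there are $O(q^{0.01m})$ choices of $v_0$, and then $u$ is determined modulo $v_1$. By H\"older's inequality and Lemma \ref{six}, the good $M$ contribute
$$\ll H^{-1}\left(q^{5m}q^{0.02m}H^6q^{0.9m+o(m)}\right)^{1/6}\ll q^{0.99m}.\qedhere$$
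\end{proof}

\subsection{Proof of Proposition \ref{p1}}

Let $s=n+m=2a-\epsilon$ with $\epsilon\in\{0,1\}$. Write $x^\epsilon NM=A^2+xB^2$, with $A$ monic of degree $a$. By \eqref{orth}, $\av{\chi_f(NM)}$ depends only on $B$, and vanishes unless $2\deg B\le s-d\le\delta d$. Let $\Sigma_B$ be the sum of $\mu(M)$ over the pairs $(N,M)$ giving $B$. It suffices to prove
\begin{equation}\label{goal}
\Sigma_B\ll q^{(1/2-\eta_1+O(\delta))s}
\end{equation}
with an absolute $\eta_1>0$, and then to take $\delta$ small. Note that $m>n$. If $B=0$, then $M=xN$ and $\Sigma_0=O(1)$. Assume $B\ne0$ and put $\vartheta=\eta_0/4$.

\emph{The range $n\le(1/2-\vartheta)s$.} Fix $N$ and write $x^\epsilon N=N_0N_1^2$ with $N_0$ squarefree. Fix also $G=(M,N_0)$, and write $M=GM_1$, $N_0=GN_2$. Differentiation shows that $GN_1\mid B$. Thus
$$N_2M_1=A_1^2+xB_1^2,\qquad A=GN_1A_1,\quad B=GN_1B_1.$$
The contribution of $(N,G)$ is $\mu(N_0)\sum_{A_1}\mu(A_1^2+xB_1^2)$, where $A_1^2+xB_1^2$ must be divisible by $N_2$ and prime to $G$. These conditions determine $A_1$ modulo $N_2$, and define a union of at most $|B|^3$ classes modulo $N_0B^2$. Each class contains $q^L$ values of $A_1$, with $L=a-n+O(\delta s+1)$. For small $\delta$, Lemma \ref{prog} applies. Summing over the classes, $G$ and $N$ gives \eqref{goal}.

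\emph{The range $n>(1/2-\vartheta)s$.} Now $a\le m<(1/2+\vartheta)s$. Write $M=x^jM_1$ with $j\in\{0,1\}$ and $x\nmid M_1$. We count the $A$ for which $x^{j+\epsilon}M_1\mid A^2+xB^2$. The condition at $x$ is either impossible for this $B$, or says that $A=x^iA_1$ with $i=\min(1,j+\epsilon)$. The other condition says that $A_1\equiv A_*\pmod{M_1}$, where $A_*^2\equiv x^{1-2i}B^2$.

With $a_1=a-i\le m_1=m-j$, the number of such monic $A_1$ of degree $a_1$ is
$$q^{a_1-m_1}\sum_{\deg h<m_1-a_1}\ee(hx^{a_1}/M_1)\,\ee(hA_*/M_1).$$
The first exponential is independent of $M_1$. The second equals
$$\psi\Big(\sum_{M_1(\alpha)=0}\frac{(hA_*)(\alpha)}{M_1'(\alpha)}\Big)=\psi\Big(\sum_{M_1(\alpha)=0}\frac{k(\alpha)}{M_1'(\alpha)^2}\Big),\qquad k=x^{1-2i}h^2B^2.$$
Lemma \ref{twist} gives $\Sigma_B\ll q^{(1-\eta_0)m}\le q^{(1/2-\eta_0/4)s}$. This proves \eqref{goal}.\qed

\section{Vanishing of cohomology}\label{van}

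Now $p$ is arbitrary. We work over $\kk=\overline\F_q$ with $\overline{\mathbb Q}_\ell$-coefficients, $\ell\ne p$, and omit Tate twists. We use the following standard facts.
\begin{itemize}
\item On an affine variety, a complex in ${}^pD^{\ge a}$ has $H^i_c=0$ for $i<a$ (Artin vanishing, \cite[4.1]{BBD}).
\item Nearby cycles preserve perversity, and commute with proper direct images and external products \cite[\S4]{I}.
\item The nearby cycles of the Artin-Schreier sheaf $\cL_\psi(y/\tau)$ along $\tau=0$ vanish at every $y\in\A^1$ \cite[1.3.1.2]{L}.
\end{itemize}

Fix an admissible pair $(n,m)$, put $s=n+m$, and let $e\in\{d-1,d\}$. A superscript $\varsigma$ denotes the part on which $S_n\times S_m$ acts by $1\boxtimes\mathrm{sgn}$. We use the same notation for subgroups. Let $X_e\subset\A^s$ be defined by $\sum_ix_i^l=0$, $1\le l\le e$. It is finite over the space of $e$-flat polynomials of degree $s$, so $\dim X_e=s-\bar e$.

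\begin{prop}\label{vanish}
$H^j_c(X_e)^\varsigma=0$ for $j>s-\gamma(e,s)$.
\end{prop}

Let $E$ be the space of all polynomials $f$ of degree at most $e$ with $f(0)=0$. Let $\bar E\cong\PP^e$ be its projective closure, in which $[f:\tau]$ represents $f/\tau$. Take the derived direct image of $\cL=\cL_\psi(\sum_if(x_i))$ under
$$\A^s\times E\hookrightarrow(\PP^1)^s\times\bar E\to\PP^n\times\PP^m\times\bar E,$$
where $\PP^n$ and $\PP^m$ parametrise effective divisors $N$ and $M$ on $\PP^1$. Let $K$ be its $\varsigma$-part, shifted by $[s+e]$. The direct image with compact support of $\cL^{-1}$ on $\A^s$ is the constant sheaf on $X_e$, in degree $2e$. Poincar\'e duality therefore gives
\begin{equation}\label{dual}
H^j_c(X_e)^\varsigma\cong H^{s-e-j}(K)^\vee.
\end{equation}
We shall restrict $K$ to a subvariety on which $NM$ has many prescribed roots, each a degenerate critical point of $f$. Every such root raises the degree of the stalks by one.

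\subsection{Monodromy}

Put $t_2=t_3=7$, $t_5=4$ and $t_p=3$ for $p\ge7$. For $t$ prime to $p$, let $\cV_t$ be the lisse sheaf of rank $t-1$ on $\A^{t-1}$ with stalks $H^1_c(\A^1,\cL_\psi(G_t(u,\cdot)))$, where
$$G_t(u,z)=z^t+\sum_{l=0}^{t-2}u_lz^l.$$
Call $(a,b)$ \emph{active} if $b\ge2$, or if $p$ is odd and $a+b>0$.

\begin{lem}\label{mono}
If $t\ge t_p$ and $(a,b)$ is active, then $\wedge^a\cV_t\otimes\Sym^b\cV_t$ has no nonzero global sections.
\end{lem}

\begin{proof}
For $t\ge t_p$, Katz \cite[Theorem 3.8.2]{K} shows that the geometric monodromy group for the family of all polynomials of degree $t$ contains $\mathrm{SL}_{t-1}$ if $p$ is odd, and $\mathrm{Sp}_{t-1}$ if $p=2$. The same holds for $\cV_t$, since on a finite cover an affine substitution brings the general polynomial to the form $G_t$.

For either group $\Sym^b$ is irreducible, and for $b\ge2$ it does not occur in the dual of $\wedge^a$. For odd $p$ and $a+b>0$, invariants of $\mathrm{SL}_{t-1}$ occur only for $(a,b)=(t-1,0)$ or $(t-2,1)$, and they form a copy of $\det\cV_t$. So we must show that this sheaf is not geometrically constant.

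Its trace at $u\in\F_q^{t-1}$ is $\pm\sum_{\deg P=t-1}\chi_{G_t(u,\cdot)}(P)$, of absolute value $q^{(t-1)/2}$. The mean over $u_0$ vanishes unless $p\mid t-1$. In that case only the $q^{(t-1)/p}$ polynomials which are $(t-2)$-flat survive the mean over $u$. As $p>2$, the trace is not constant.
\end{proof}

\subsection{A normal form}

The next lemma is a form of the classical versality theorem for an isolated critical point. Braces denote the henselisation of a polynomial ring at the origin. Let $R=\kk\{y_1,\dots,y_j\}$, with maximal ideal $\mm$. Fix $\epsilon\in\{0,1\}$ and $\nu\in\mathbb Z$, with $\nu=0$ if $\epsilon=0$. Put $\partial F=z^{\epsilon-\nu}dF/dz$.

\begin{lem}\label{normal}
Let $F\in z^\nu R\{z\}$ have reduction $F_0$ modulo $\mm$, and suppose that $\partial F_0$ has finite order $\kappa$ at $0$. There are $w\in\mm R\{z\}$ and $u_l\in\mm$ with
$$F(z+z^\epsilon w)=F_0(z)+z^\nu\sum_{l<\kappa}u_lz^l.$$
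Modulo $\mm^2$, the $u_l$ are the first $\kappa$ coefficients of $z^{-\nu}(F-F_0)$.
\end{lem}

\begin{proof}
First take $w=\sum_{l<\kappa}w_lz^l$ with unknown coefficients, and put $F_1=F(z+z^\epsilon w)$. Require that
$$z^{-\nu}(F_0-F_1)+\sum_{l<\kappa}u_lz^l=(\partial F_1)^2h$$
for some $h$. By Weierstrass division this amounts to $2\kappa$ equations in the $w_l,u_l$. Their linearisation at the origin is $(w,u)\mapsto\sum u_lz^l-w\,\partial F_0\bmod z^{2\kappa}$, which is bijective. Hensel's lemma gives a solution in $\mm$, and then $h\in\mm R\{z\}$.

Taylor expansion gives
$$F_1(z+z^\epsilon y\,\partial F_1)=F_1+z^\nu(\partial F_1)^2(y+y^2\Theta),\qquad\Theta\in R\{z,y\}.$$
Solve $y+y^2\Theta=h$ by Hensel's lemma and compose the two substitutions. The last assertion follows by reducing the resulting identity modulo $\mm^2$.
\end{proof}

\subsection{Stalks at infinity}

Consider a point $(N,M,[f_0:0])$ with $f_0'\ne0$. Let $n_\beta,m_\beta$ be the multiplicities of $\beta\in\PP^1$ in $N,M$, and $s_\beta=n_\beta+m_\beta$. For $\beta\in\kk^\times$ put $t(\beta)=1+\operatorname{ord}_\beta f_0'$, which is prime to $p$.

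\begin{lem}\label{stalk}
(i) The stalk of $K$ vanishes if some $\beta\in\kk^\times$ has $p\nmid s_\beta$, or has $s_\beta>0$ and $t(\beta)=1$.

(ii) If $k$ points $\beta\in\kk^\times$ have $(n_\beta,m_\beta)$ active and $t(\beta)\ge t_p$, then the stalk lies in degrees at least $k-e$.
\end{lem}

\begin{proof}
\emph{Separation of variables.} Choose a hyperplane $E_0\subset E$ containing neither $f_0$ nor $xf_0'$, and use the chart $[f_0+\varphi:\tau]$, $\varphi\in E_0$. Substitute $\tau=\varpi^p$, which does not change stalks.

Take $(\epsilon,\nu)=(1,1)$ at $\beta=0$, $(1,-e)$ at $\beta=\infty$, and $(0,0)$ elsewhere. Let $\kappa_\beta$ be the order of $\partial f_0$ in a local coordinate $z$ at $\beta$. The $\kappa_\beta$ are the multiplicities of the zeroes of $xf_0'$, viewed as a section of $\mathcal O(e\cdot\infty-0)$. They sum to $e-1$. So the jet map
\begin{equation}\label{jet}
E_0\to\bigoplus_\beta z^\nu\kk[z]/z^{\nu+\kappa_\beta}\kk[z]
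\end{equation}
is an isomorphism, its kernel on $E$ being spanned by $xf_0'$.

At $0$ and $\infty$ apply Lemma \ref{normal} to $f_0+\varphi$, with $R=\kk\{\varpi,\varphi\}$. At $\beta\in\kk^\times$ write $f_0=h^p+z^{t(\beta)}$, where $h^p$ collects the Taylor terms of exponent divisible by $p$ and $z$ is an \'etale coordinate. Replacing $h^p$ by $\varpi^{p-1}h$ changes $(f_0+\varphi)/\tau$ by an Artin-Schreier coboundary. Apply the lemma to $z^{t(\beta)}+\varpi^{p-1}h+\varphi$.

We obtain normal forms $G^\beta(u^\beta,z)$ with $\kappa_\beta$ parameters, equal to $G_{t(\beta)}$ for $\beta\in\kk^\times$. By \eqref{jet}, $\varpi$ and all the $u^\beta$ are \'etale coordinates. Make the same substitution in every variable $x_i$ near $\beta$. Then $\cL$ becomes, equivariantly, the external product over the $\varpi$-line of the sheaves
$$\cL_\psi\Big(\varpi^{-p}\sum_{i=1}^{s_\beta}G^\beta(u^\beta,z_i)\Big).$$
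For $\beta=\infty$ we extend this sheaf across $\prod z_i=0$ by derived direct image. Let $\Psi_\beta$ be the stalk at the origin of its nearby cycles. With $I$ the inertia group at $\varpi=0$, the stalk of $K$ is
\begin{equation}\label{prod}
R\Gamma\Big(I,\bigotimes_\beta\Psi_\beta^\varsigma\Big)[s+e].
\end{equation}

\emph{A bound for every factor.} If $z_i$ is neither a pole nor a critical point of $G^\beta$, then $y=G^\beta(u^\beta,z_i)$ can replace $z_i$ as a coordinate. A factor $\cL_\psi(y/\tau)$ splits off, and the nearby cycles vanish. If $\beta\in\kk^\times$, $t(\beta)>1$ and $p\nmid s_\beta$, the same happens with $y=s_\beta u_0^\beta$. This proves (i).

It also shows that near the origin the support of the nearby cycles is quasi-finite over the $u^\beta$-space, so has dimension at most $\kappa_\beta$. They are perverse after the shift $[s_\beta+\kappa_\beta]$. Hence $\Psi_\beta$ lies in degrees at least $s_\beta$. By \eqref{prod}, it remains to prove $H^{s_\beta}(\Psi_\beta^\varsigma)=0$ at each of the $k$ points in (ii).

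\emph{The active factors.} Put $t=t(\beta)$, $u=u^\beta$. Extend the sheaf to $(\PP^1)^{s_\beta}\times\A^{t-1}$ by derived direct image. Over $u=0$ its nearby cycles are supported on the finite set $\{0,\infty\}^{s_\beta}$. So $\Psi_\beta$ is an equivariant direct summand of the nearby cycles, at $u=0$, of its direct image on $\A^{t-1}$.

Choose $\lambda$ with $\lambda^t=\varpi^p$ and rescale $z_i$ by $\lambda$. The $\varsigma$-part of this direct image becomes
$$\phi^*(\wedge^{n_\beta}\cV_t\otimes\Sym^{m_\beta}\cV_t)[-s_\beta],\qquad\phi(u)=\tilde u=(\lambda^{l-t}u_l)_l.$$
Here we use the sign rule in the K\"unneth formula, and the equality $H^*_c=H^*$ for $\cL_\psi(G_t)$ on $\A^1$. By Lemma \ref{mono} it suffices to show that $\phi$ maps the fundamental group of the Milnor fibre at $u=0$ onto $\pi_1(\A^{t-1}_\kk)$.

This fibre is the limit of the connected schemes $\operatorname{Spec}O\{u\}[1/\varpi]$, where $O\ni\lambda$ runs over the valuation rings of finite separable extensions of the fraction field of $\kk\{\varpi\}$. Let $O_1$ be the henselisation of $O[\tilde u]$ at the generic point of its special fibre. Each $u_l=\lambda^{t-l}\tilde u_l$ lies in the maximal ideal of $O_1$, so there is a map $O\{u\}\to O_1$. The absolute Galois group of $O_1[1/\varpi]$ surjects onto that of the residue field $\kk(\tilde u)$, hence onto $\pi_1(\A^{t-1}_\kk)$. This surjection factors through $\phi$, as required.
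\end{proof}

\subsection{Proof of Proposition \ref{vanish}}

Put $\DD=\PP^n\times\PP^m$ for odd $p$, and $\DD=\PP^m$ for $p=2$.

\begin{lem}\label{depth}
The direct images of $K$ on $\DD\times\bar E$ and on $\bar E$ lie in ${}^pD^{\ge0}$. Its direct image on $\DD$ lies in ${}^pD^{\ge\bar e-e}$.
\end{lem}

\begin{proof}
Direct image under an open immersion is left t-exact. By duality it suffices to prove the opposite bounds for the $\varsigma$-parts of the direct images with compact support of $\cL^{-1}[s+e]$ on the affine parts.

The cohomology $H^*_c(\A^1,\cL_\psi(-f))$ lies in degree 1 unless $f=h^p-h$. These exceptional $f$ form a set of codimension $\bar e$. On it the stalk of the direct image on $E$ is zero, because $S_m$ acts trivially on $H^{2s}_c(\A^s)$ and $m\ge2$. This proves the claim for $\bar E$. The claim for $\DD\times\bar E$ is clear for odd $p$. For $p=2$, integration over $N$ raises the degree by an extra $n$ on the exceptional set, and $n\le g\le\bar e$.

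Integration over $E$ leaves the constant sheaf on $X_e$, shifted by $[s-e]$. For odd $p$ the last claim follows from $\dim X_e=s-\bar e$. For $p=2$ the $\varsigma$-part is supported on squarefree $M$. Since a fibre has no cohomology above twice its dimension, it suffices to bound by $s-\bar e$ the dimension of the set of triples $(M,N,\tilde N)$ with $M$ squarefree and $MN,M\tilde N$ both $e$-flat.

For such a triple $N\tilde N$ is $e$-flat of degree $2n\le e$, so it is a square. Write $N=N_0A^2$, $\tilde N=N_0\tilde A^2$ and $n_0=\deg N_0$. Then $MN_0$ is $e$-flat. If $m+n_0<d$, this gives $M\mid xN_0$, and so $m+n_0\ge2m-1\ge d$, a contradiction. Thus $m+n_0\ge e$, and the dimension is at most $(m+n_0-\bar e)+(n-n_0)=s-\bar e$.
\end{proof}

\begin{lem}\label{lef}
Let $T\subset\PP^n\times\PP^m\times\bar E$ be cut out by $h$ ample divisors on $\DD$ and $c>e-\bar e$ hyperplanes in $\bar E$. Then $H^i(K)\to H^i(T,K)$ is injective for $i\le-h-c$.
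\end{lem}

\begin{proof}
Cover the complement $U$ of $T$ by the complements of these $h+c$ divisors. An intersection of members of the cover is the preimage of an affine open subset of $\DD\times\bar E$, $\bar E$ or $\DD$. By Lemma \ref{depth} and Artin vanishing, its cohomology with compact support lies in degrees at least $0$, $0$ or $\bar e-e$ respectively. The last case involves at most $h$ members. In the Mayer-Vietoris spectral sequence an $a$-fold intersection is shifted down by $a-1$. So $H^i_c(U,K)=0$ for $i\le-h-c$, which gives the lemma.
\end{proof}

By \eqref{dual} we must show that $H^i(K)=0$ for $i<\gamma(e,s)-e$. Choose distinct $\beta_1,\dots,\beta_k\in\kk^\times$ and consider the following conditions.
\begin{enumerate}
\item[(a)] $\tau=0$, and the coefficient of $x^l$ in $f$ vanishes whenever $p\mid l$. These are $1+e-\bar e$ hyperplanes, and they force $f'\ne0$.
\item[(b)] For odd $p$, each $\beta_j$ occurs in $N+M$. For $p=2$, each $\beta_j$ occurs at least twice in $M$. These are $k$, respectively $2k$, ample divisors on $\DD$.
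\item[(c)] At each $\beta_j$ the Taylor coefficients of $f$ of orders $2\le l<t_p$, $p\nmid l$, vanish.
\end{enumerate}
Conditions (b) and (c) amount to $k_p-1$ divisors for each $j$.

First take $k=\fl{\bar e/k_p}$ and impose all three. Then $h+c=1+e-\bar e+k(k_p-1)\le1+e-k$. At any point of $T$, each $\beta_j$ has active multiplicities, and either $t(\beta_j)=1$ or $t(\beta_j)\ge t_p$. By Lemma \ref{stalk}, $H^i(T,K)=0$ for $i<k-e$. Lemma \ref{lef} gives the same for $H^i(K)$.

The second entry of $\gamma(e,s)$ is at most zero for $p=2$, so let $p$ be odd. Take $k=\fl{s/p}+1$ and impose only (a) and (b). The positive numbers $s_{\beta_j}$ cannot all be divisible by $p$, so $K$ vanishes on $T$. Hence $H^i(K)=0$ for $i<\bar e-\fl{s/p}-1-e$.\qed

\section{Betti numbers}\label{betti}

Write $b(Y,\mathcal G)=\sum_i\dim H^i_c(Y,\mathcal G)$.

\begin{lem}\label{tw}
Let $\mathcal G$ be a constructible complex on a variety $Y$ over $\kk$, let $u:Y\to\A^1$, and let $D\ge2$ be prime to $p$. For all but finitely many $c\in\kk^\times$,
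$$b(Y,\mathcal G)\le b(Y,\mathcal G\otimes\cL_\psi(cu^D)).$$
\end{lem}

\begin{proof}
Replacing $\mathcal G$ by $Ru_!\mathcal G$, assume $Y=\A^1$. Suppose first that $\mathcal G$ is perverse, with slopes $\sigma_i$ at infinity. Only $H^0_c$ and $H^1_c$ can be nonzero, and $\dim H^1_c\le\#\{i:\sigma_i=0\}$. The Grothendieck-Ogg-Shafarevich formula gives Euler characteristic $\sum_i(\sigma_i-1)+\alpha$, where the contribution $\alpha$ of the finite points is unchanged by a lisse twist of rank one. Therefore
$$b(\A^1,\mathcal G)\le\sum_i(\max(\sigma_i,D)-1)+\alpha.$$

The sheaves $\cL_\psi(cu^D)$ give distinct characters of the ramification group $I^D$. So for all but finitely many $c$ the twist has slopes $\max(\sigma_i,D)$. Its cohomology then lies in degree zero, with dimension equal to the right side above.

For general $\mathcal G$ apply this to each perverse cohomology sheaf. The resulting spectral sequence gives an upper bound before twisting, and degenerates afterwards.
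\end{proof}

Regard $\fd$ as a variety of dimension $\bar d$. Let $\cV$ be the lisse sheaf on it with stalks $H^1_c(\A^1,\cL_\psi(f))$, and put $\cW=\wedge^n\cV\otimes\Sym^m\cV$.

\begin{lem}\label{bb}
$b(\fd,\cW)\le2\cdot4^{d-1}\rk\cW$.
\end{lem}

\begin{proof}
Let $Y\subset\fd$ consist of the monic polynomials. The map $\mathbb G_m\times Y\to\fd$, $(\lambda,f)\mapsto f(\lambda x)$, is a finite \'etale cover on which $\cW$ is pulled back from $Y$. So $b(\fd,\cW)\le2b(Y,\cW)$.

For $l<d$ prime to $p$, let $D_l$ be the least integer prime to $p$ which exceeds $d/(d-l)$. Apply Lemma \ref{tw} to each coordinate $a_l$ in turn. For suitable $c_l\ne0$, $b(Y,\cW)$ is at most the total dimension of $H^*_c(Y\times\A^s,\cL_\psi(\Phi_1))^\varsigma$, where
$$\Phi_y=\sum_ix_i^d+\sum_lc_la_l^{D_l}+y\sum_{l,i}a_lx_i^l.$$

Let $D$ be the least common multiple of $d$ and the $D_l$. Substitute $x_i=\xi_i^{D/d}$ and $a_l=\alpha_l^{D/D_l}$. Since $1/D_l+l/d<1$, we obtain a polynomial of degree $D$ prime to $p$, whose leading form is smooth and diagonal. For such polynomials the cohomology groups with compact support form lisse sheaves in the coefficients \cite[3.7.2--3.7.3]{D}. Our groups are direct summands of these, so their dimensions do not depend on $y$. At $y=0$ the K\"unneth formula gives
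$$\rk\cW\prod_l(D_l-1)\le\rk\cW\prod_{j=1}^{d-1}\frac{d+j}j\le4^{d-1}\rk\cW.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Let $\mathcal P_e\subset E$ be spanned by the $x^l$ with $p\nmid l$. Then $\fd=\mathcal P_d\setminus\mathcal P_{d-1}$ and $H^i_c(\mathcal P_e\times\A^s,\cL)=H_c^{i-2\bar e}(X_e)$. Excision gives an exact sequence
$$H_c^{i+s+1-2\bar d}(X_{d-1})^\varsigma\to H^i_c(\fd,\cW)\to H_c^{i+s-2\bar d}(X_d)^\varsigma.$$
As $\gamma(d-1,s)\ge\gamma(d,s)-1$, Proposition \ref{vanish} shows that the middle group vanishes for $i>2\bar d-\gamma(d,s)$.

The sheaf $\cW$ is pure of weight $s$, and its average Frobenius trace is $\pm q^{s/2}C(n,m)$. The trace formula and Deligne's theorem \cite{D} give
$$|C(n,m)|\le\frac{b(\fd,\cW)\,q^{\bar d-\gamma(d,s)/2}}{(q-1)q^{\bar d-1}}.$$
Now use Lemma \ref{bb} and $\rk\cW=\binom{d-1}n\binom{m+d-2}m$.
\end{proof}

\section{Proof of the main results}\label{main}

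\begin{proof}[Proof of Theorem \ref{t1}]
Lemma \ref{red} and Proposition \ref{p1} give $M_d^r=O_q(d^2q^{-2\delta d})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For admissible $(n^*,r-n)$ we have $\binom{d-1}{n^*}=\binom{d-1}n$ and $\gamma(d,n^*+r-n)=\gamma(d,r)$. By Lemma \ref{red} and Proposition \ref{p2}, $|M_d^r|$ is at most $d4^dq^{-\gamma(d,r)/2}$ times the coefficient of $z^r$ in $((1+z)/(1-z))^{d-1}$. Evaluating at $z=\exp(-d/r)$ bounds this coefficient by
$$\left(\exp(1)\coth\frac d{2r}\right)^d\le\left(\frac{6r}d\right)^d,$$
where we used $\coth y\le1/y+y/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The case $r=d$ follows from \eqref{entin}. For $r>d$ we have $d(24r/d)^d\le48^r$, so Theorem \ref{t2} gives
$$|M_d^r|\le48^rq^{-d/2+r/p+1/2}.$$
It suffices that $\log48/\log p+1/p+1/(2d)\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Let $\hat V$ be supported in $[-\sigma,\sigma]$ with $\sigma<\sigma_q$. The $M_d^r$ are real by \eqref{orth}, and Poisson summation gives
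$$\av{S_f(\theta)}=\frac{d-1}d\hat V(0)+\frac1d\sum_{0<|r|\le\sigma d}\hat V(r/d)e^{-ir\theta}M_d^{|r|}.$$
For $0<r<d$ we have $M_d^r=-\mathbf 1_{p\mid r}q^{r/p-r/2}+O(q^{-r/2})$ by \cite[Corollary 5.3]{E}. These terms give the stated limits. Also $M_d^d=O_q(1)$, by \eqref{entin} for odd $p$, and by Lemma \ref{red} and Proposition \ref{p1} for $p=2$.

It remains to see that $M_d^r$ is exponentially small in $d$ for $d<r\le\sigma d$. If $\sigma<2-2/p$, use \eqref{entin}. If $p=2$ and $\sigma<1+\delta$, use Theorem \ref{t1}. If $24\sigma<q^{(1-1/p)/(2k_p)}$, use Theorem \ref{t2} with the first entry of $\gamma$. In the remaining case $2-2/p\le\sigma<\sqrt p/25$, so $p>2400$. Then the second entry of $\gamma$ gives
$$|M_d^r|\le d\sqrt p\left(24\sigma p^{-1/2+(1+\sigma)/(2p)}\right)^d\le d\sqrt p\,(0.97)^d.\qedhere$$
\end{proof}

\end{document}
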